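\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{opr}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{co}{Corollary}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Pc}{\mathrm{Pc}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\hB}{\widehat B}
\newcommand{\hC}{\widehat C}
\newcommand{\hG}{\widehat G}
\newcommand{\Z}{{\bf Z}}
\begin{document}

\begin{center}
{\Large\bf Exponential groups beyond the CSA--property:\\
Block systems and tensor completion of graph products}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

This article continues the study of tensor completions begun by A.~Myasnikov and V.~Remeslennikov \cite{mr1,mr2}. Their work goes back to G.~Baumslag \cite{bau}, who built the rational completion of a free group from amalgamated products, and to R.~Lyndon \cite{lyn}, who gave the first axioms for groups with exponents. We start with the basic notion.

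\begin{opr}
Let $A$ be an associative ring with identity. An $A$--group is a group $G$ with a map $(g,\alpha)\mapsto g^\alpha$ from $G\times A$ to $G$ such that
\begin{enumerate}
\item $g^1=g$, $g^0=1$, $1^\alpha=1$;
\item $g^{\alpha+\beta}=g^\alpha g^\beta$, $g^{\alpha\beta}=(g^\alpha)^\beta$;
\item $(h^{-1}gh)^\alpha=h^{-1}g^\alpha h$;
\item $(gh)^\alpha=g^\alpha h^\alpha$ whenever $gh=hg$.
\end{enumerate}
\end{opr}

Every group $G$ maps to a universal $A$--group $G^A$, but its existence says little about its structure, or even about the kernel of the map. The main theorem of \cite{mr2} (Theorem 8 there) describes $G^A$ as an iterated extension of centralizers when $G$ is a CSA--group, that is, when its maximal abelian subgroups are malnormal.

The closest later result is due to M.~Casals-Ruiz, A.~Duncan and I.~Kazachkov \cite{cdk}. For $A=\Z[t]$ they treat a class $\cal C$ which contains the toral relatively hyperbolic groups and the \emph{coherent} right-angled Artin groups, and they prove that the completion is fully residually $G$. The paper \cite{cr} quotes from a companion work a description of the ${\bf Q}$--completion of any right-angled Artin group. We have not seen its proof, and we claim no novelty for that case. Free products of $A$--groups are treated in \cite{am}, and completions inside the class of 2-nilpotent groups in \cite{amm}.

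We replace the CSA--property by the existence of a \emph{block system}. This is an abstract version of the decomposition of an element of a right-angled Artin group into commuting blocks \cite{ser,cdk}. Our main result, Theorem \ref{main}, extends the theorem of \cite{mr2} to groups with block systems, over the same rings: those of characteristic 0 without additive elements of order 2. Centralizers need not be abelian now, and no finiteness condition or big powers condition is imposed. The theorem has the following consequences.
\begin{itemize}
\item The completion of a graph product of \emph{arbitrary} groups $G_v$ is an iterated extension of centralizers of the graph product of the groups $G_v^A$, provided that these have no involutions. In particular, the class of groups embeddable in ${\bf Q}$--groups is closed under graph products (Theorem \ref{gpc}).
\item For \emph{every} right-angled Artin group $G$ and every ring as above, $G^A$ is an iterated extension of centralizers of $G$. Moreover, $G^{\Z[t]}$ is fully residually $G$. Thus coherence can be removed from these two conclusions of \cite{cdk} (Theorem \ref{raag}).
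\item We construct the completions of free solvable groups, and of all groups $F/[N,N]$ with $F/N$ torsion-free. For these groups and rings this solves the first open problem of \cite{mr2} (Theorem \ref{solv}).
\end{itemize}
We do not claim that every group in $\cal C$ has a block system.

The plan of completing one centralizer at a time is that of \cite{bau,mr2}, and it was applied to non-abelian centralizers in \cite{cdk}. What is new here is a list of axioms which survives the process and is also inherited by graph products. Section 1 fixes terminology and section 2 gives the axioms. Section 3 contains the preservation theorems and section 4 the main theorem. Sections 5 and 6 are devoted to applications, and the last section lists some questions.

\section{Tensor completions and extensions of centralizers}

Throughout, $\Z\le A$ and the additive group of $A$ has no elements of order 2. We write $x^y=y^{-1}xy$ for group elements $x,y$. Two subgroups \emph{commute} if they commute elementwise.

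In a \emph{partial $A$--group} \cite{mr2} only some of the powers $g^\alpha$ are defined, and an $A$--homomorphism must preserve those. An ordinary group is a partial $A$--group with integer powers only.

\begin{opr}
The tensor completion of a partial $A$--group $G$ is an $A$--group $G^A$ with an $A$--homomorphism $G\to G^A$, whose image $A$--generates $G^A$, and through which every $A$--homomorphism from $G$ to an $A$--group factors uniquely. The group $G$ is faithful if $G\to G^A$ is injective.
\end{opr}

The completion exists and is unique \cite{mr1}. By axiom 3, centralizers in an $A$--group are $A$--subgroups. Hence commuting subgroups $A$--generate commuting subgroups, and the completion of an abelian group $B$ is an $A$--module. If $B$ is an ordinary abelian group, then $B^A=B\otimes A$. If $B$ has no involutions, then neither has $B\otimes A$, since both factors become torsion-free after localization at 2.

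An \emph{extension of a centralizer} is an amalgam $G*_CH$, where $C=C_G(v)$ and $v$ is central in $H$. An \emph{iterated extension of centralizers} of $G$ is the union of a well-ordered chain which starts at $G$, has such extensions as successor steps, and has unions at limit steps.

\section{Groups with block systems}

\begin{opr}
Consider a family of nontrivial subgroups of $G$ without involutions, called blocks, which is divided into two conjugation-invariant parts, the soft blocks and the rigid blocks. It is a block system if the following conditions hold.
\begin{enumerate}
\item[(B1)] Every $g\in G$ is a product $b_1\cdots b_k$, $k\ge0$, where $1\ne b_i\in B_i$ and the $B_i$ are distinct pairwise commuting blocks. The set of pairs $(B_i,b_i)$ is determined by $g$. We call the $b_i$ the components of $g$, and the $B_i$ the blocks of $g$.
\item[(B2)] If a nontrivial element of a block $E$ commutes with a nontrivial element of a block $F\ne E$, then $E$ and $F$ commute and are not conjugate.
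\item[(B3)] If $E$ is soft, then $N_G(E)=C_G(E)$. In particular, $E$ is abelian.
\item[(B4)] Let $E,F$ be blocks, at least one of them soft, and let $a\ne1$. If $E^{a^n}$ commutes with $F$ for all $n\ge0$, then some component of $a$ centralizes $E$ or $F$.
\end{enumerate}
The width of the system is the supremum of the sizes of finite sets of pairwise commuting blocks.
\end{opr}

Condition (B4) does not change when $(E,F,a)$ is replaced by $(F,E,a^{-1})$. Soft blocks will be enlarged to $A$--modules. Rigid blocks will be $A$--groups from the start.

\begin{example}\label{csa}
The maximal abelian subgroups of a nontrivial CSA--group without involutions form a block system of width 1 with all blocks soft. Indeed, nontrivial elements of distinct blocks do not commute, and the hypothesis of (B4) forces $E=F=E^a$. Conversely, in a system of width 1 with all blocks soft, each block is the centralizer of each of its nontrivial elements and is malnormal. So the group is CSA.
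\end{example}

\begin{example}\label{one}
Any nontrivial group without involutions has a block system consisting of one rigid block, the group itself.
\end{example}

\begin{lemma}\label{basic}
Let $G$ have a block system.
\begin{enumerate}
\item[a)] An element commuting with $g$ commutes with each component of $g$.
\item[b)] If $g$ and $h$ commute, then each block of $g$ equals or commutes with each block of $h$. In particular, if $g$ commutes with a nontrivial element of a soft block $E$, then all blocks of $g$ centralize $E$.
\item[c)] $G$ has no involutions. If $g^2$ centralizes a soft block, then so does $g$.
\item[d)] In (B4), every component of $a$ centralizes $E$ or $F$. If $E$ is soft and $y\in G$ centralizes $E^{a^n}$ for all $n\ge0$, then every component of $a$ centralizes $E$ or $y$.
\end{enumerate}
\end{lemma}

$\Box$ a) The element permutes the pairs $(B_i,b_i)$, and distinct $B_i$ are not conjugate by (B2).

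b) By a), the components of $g$ commute with those of $h$. Now apply (B2).

c) The product $b_1^2\cdots b_k^2$ is the decomposition of $g^2$. Now apply b).

d) If a component $b$ of $a$ centralizes $E$ or $F$, then $ab^{-1}$ again satisfies the hypothesis of (B4) and has fewer components. The first claim follows by induction. For the second, apply the first to each block $F$ of $y$, using b). \hfill$\Box$

\medskip
Parts a)--c) do not use (B4). The first claim of d) uses it only for the given pair $E,F$.

\section{Preservation of block systems under graph products, extensions of centralizers, and direct limits}

Let $G$ be the graph product of nontrivial groups $G_v$ over a finite simple graph $\Gamma$. For a set $\Lambda$ of vertices, $G_\Lambda$ is generated by the $G_v$ with $v\in\Lambda$, and $\lk\,\Lambda$ is the set of vertices adjacent to all vertices of $\Lambda$. Conjugates of $G_\Lambda$ are \emph{parabolic subgroups of type $\Lambda$}. They are \emph{irreducible} if $\Lambda$ is nonempty and is not a join of two nonempty sets. We use the following known facts. For the first two see \cite[section 3]{anm}; the third is from \cite{bar}.
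\begin{enumerate}
\item[(P1)] The type of a parabolic subgroup is well defined. A parabolic subgroup contained in $G_\Lambda$ is conjugate in $G_\Lambda$ to some $G_\Delta$ with $\Delta\subseteq\Lambda$. Intersections of parabolic subgroups are parabolic. So each $g$ lies in a least parabolic subgroup $\Pc(g)$.
\item[(P2)] $N_G(G_\Lambda)=G_\Lambda\times G_{\lk\Lambda}$. For any parabolic $P$ we write accordingly $N_G(P)=P\times P^\perp$.
\item[(P3)] If $P=\Pc(g)$ is irreducible and its type has at least two vertices, then $C_P(g)$ is infinite cyclic.
\end{enumerate}
Call $P,Q$ \emph{orthogonal} if $Q\le P^\perp$. By (P1), this relation is symmetric, orthogonal subgroups have disjoint types, and no parabolic subgroup properly contains a conjugate of itself. Also by (P1), a product of pairwise orthogonal parabolic subgroups is parabolic, and any parabolic subgroup of it is the product of its intersections with the factors. In particular, an irreducible one lies in a single factor, and every parabolic subgroup is uniquely a product of pairwise orthogonal irreducible ones.

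\begin{theorem}\label{gp}
If each $G_v$ has a block system, then so has $G$. Its blocks are the conjugates of the blocks of the $G_v$, soft or rigid as in $G_v$, and the infinite cyclic groups $C_P(g)$ from (P3), which are soft.
\end{theorem}

$\Box$ By (P2), the system of $G_v$ carries over unambiguously to each conjugate of $G_v$.

Let $E=C_P(g)$ be as in (P3) and let $1\ne e\in E$. Then $g$ normalizes $\Pc(e)$, so $P$ lies in $\Pc(e)$ or in $\Pc(e)^\perp$. Since $e\in P$, we get $\Pc(e)=P$. So $C_P(e)$ is cyclic and contains $E$, whence $C_P(e)=E$. Thus all nontrivial elements of any block $E$ have the same irreducible parabolic closure $P(E)$.

(B2). Let nontrivial $e\in E$ and $f\in F$ commute. Then $f$ normalizes $P(E)$, so $P(F)$ lies in $P(E)$ or is orthogonal to it. By symmetry, $P(E)$ and $P(F)$ are equal or orthogonal. In the orthogonal case $E$ and $F$ commute and are not conjugate. If $P(E)=P(F)$ is conjugate to a vertex group, use (B2) in that group and (P2). Otherwise $E=F$.

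(B1). Write $\Pc(g)=P_1\times\cdots\times P_r$ with irreducible factors, and $g=g_1\cdots g_r$ accordingly. Then $\Pc(g_i)=P_i$. Each $g_i$ either lies in one of the cyclic blocks or can be decomposed in a conjugate of a vertex group. This gives a decomposition of $g$. Conversely, in any decomposition of $g$, collect the factors with the same parabolic closure. The resulting products are nontrivial, and their closures are irreducible and pairwise orthogonal. So these closures are the $P_i$ and the products are the $g_i$. Uniqueness follows from uniqueness in the vertex groups.

(B3). The normalizer of $E$ lies in $P(E)\times P(E)^\perp$, which settles the case of vertex groups. Let $E=C_P(g)$ be as in (P3), and suppose that $x\in P$ inverts $E$. Then $x^2\in E$, and $x$ both centralizes and inverts $x^2$. So $x$ is an involution, which (B1) excludes.

(B4). Put $P=P(E)$ and $Q=P(F)$. Each $P^{a^n}$, $n\ge0$, is equal or orthogonal to $Q$.

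If $P$ and $Q$ have the same type, they are never orthogonal, so $P=Q=P^a$ and $a\in P\times P^\perp$. If $a\notin P$, then some component of $a$ lies in $P^\perp$ and centralizes $E$. Let $a\in P$. If $P$ is conjugate to a vertex group, apply (B4) there. Otherwise $E=F=E^a$, and (B3) applies.

If the types differ, then $Q$ lies in the parabolic subgroup $R=\bigcap_{n\ge0}(P^{a^n})^\perp$. Since $R^a\ge R$, we have $R^a=R$ and $a\in R\times R^\perp$. So each component of $a$ lies in $R$ or in $R^\perp$. In the first case it centralizes $E$, and in the second case $F$. \hfill$\Box$

\medskip
A block system of $G'\ge G$ \emph{extends} a system of $G$ if the soft (rigid) blocks of $G$ are exactly the nontrivial intersections of $G$ with the soft (rigid) blocks of $G'$. By (B2), an element of $G$ then has the same components in both groups.

Let $B$ be a soft block of $G$ and $C=C_G(B)$. Let $\hB$ be an abelian group without involutions which properly contains $B$. Put
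$$
\hC=(C\times\hB)/\{(b,b^{-1})\mid b\in B\},\qquad G'=G*_C\hC .
$$
By Lemma \ref{basic}, $C=C_G(b)$ for $1\ne b\in B$, so $G'$ is an extension of a centralizer. The next theorem is the technical core of the article.

\begin{theorem}\label{ext}
The group $G'$ has a block system which extends that of $G$ and has the same width. Its blocks are of three types:
\begin{enumerate}
\item[I.] conjugates of those blocks of $G$ which are not conjugate to $B$ in $G$;
\item[II.] conjugates of $\hB$, which are soft;
\item[III.] certain infinite cyclic groups, which are soft.
\end{enumerate}
\end{theorem}

$\Box$ Let $G'$ act on the right on its Bass--Serre tree \cite{serre}. Call a vertex \emph{white} or \emph{black} according as it is a coset of $G$ or of $\hC$. Let $o$ be the white vertex with stabilizer $G$. For a black vertex $w$, let $\hC_w,C_w,\hB_w,B_w$ be the corresponding conjugates of $\hC,C,\hB,B$. They are well defined because all four groups are normal in $\hC$.

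All edges at $w$ have the same stabilizer $C_w$, and the central subgroup $\hB_w$ of $\hC_w$ permutes them transitively. By (B3), the map $w\mapsto B_w$ is a bijection from the neighbours of $o$ to the conjugates of $B$ in $G$. For these neighbours, $C_w=C_G(B_w)$.

Call an element or a subgroup \emph{white} if it fixes a white vertex. A white subgroup which fixes a black vertex $w$ fixes an edge at $w$, and so all neighbours of $w$. Finitely many pairwise commuting subgroups, each with a fixed vertex, have a common fixed vertex. If they are all white, this vertex can therefore be chosen white.

We need three lemmas.

\begin{lemma}\label{fix}
For $S\subseteq G$, let $K_S$ be generated by the groups $\hB_w$ such that $w$ is adjacent to $o$ and $B_w$ centralizes $S$. Then $K_S$ centralizes $S$ and is transitive on the white vertices of $\Fix(S)$. If $y\in G'$ and $S^y\subseteq G$, then $y\in K_SG$.
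\end{lemma}

$\Box$ For such $w$ we have $S\subseteq C_w$, so $\hB_w$ centralizes $S$. Let $v\ne o$ be a white vertex fixed by $S$, and let $o,w,o_1,\dots,v$ be the path to it. Then $S\subseteq C_w$, so $\hB_w\le K_S$. An element of $\hB_w$ taking $o_1$ to $o$ takes $v$ to a vertex of $\Fix(S)$ closer to $o$. Transitivity follows by induction. For the last claim take $v=oy^{-1}$. \hfill$\Box$

\medskip
Thus an element of $G'$ which conjugates a subset of $G$ into $G$ acts on it as an element of $G$ does. In particular, a type I block contained in $G$ is a block of $G$, and type I blocks are unambiguously soft or rigid.

\begin{lemma}\label{star}
\begin{enumerate}
\item[a)] If $1\ne b\in\hB_w$, then $w$ is the only black vertex fixed by $b$. Hence $C_{G'}(b)=\hC_w$.
\item[b)] If $E$ is of type I and $1\ne e\in E$, then $\Fix(e)=\Fix(E)$.
\end{enumerate}
\end{lemma}

$\Box$ a) We may assume that $w$ is adjacent to $o$. If $b\notin B_w$, then $b$ fixes no edge at $w$. If $b\in B_w$, then by (B2) no other conjugate of $B$ in $G$ centralizes $b$. So $w$ is the only neighbour of $o$ fixed by $b$, and $K_{\{b\}}=\hB_w$. By Lemma \ref{fix}, $\Fix(b)$ is the star of $w$.

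b) We may assume that $E\le G$. Then $K_{\{e\}}=K_E$ by (B2). So the two trees have the same white vertices, and therefore the same black ones. \hfill$\Box$

\begin{lemma}\label{axis}
Let $\ell$ be the axis of a hyperbolic element, and let $P_\ell$ be its pointwise stabilizer.
\begin{enumerate}
\item[a)] An element fixing a ray of $\ell$ lies in $P_\ell$.
\item[b)] If $o\in\ell$, then $P_\ell$ is the centralizer in $G$ of a family of soft blocks.
\item[c)] The stabilizer of $\ell$ is $P_\ell\times\langle h_\ell\rangle$ for some hyperbolic element $h_\ell$.
\end{enumerate}
\end{lemma}

$\Box$ First we show that no element $x$ acts on $\ell$ as a reflection. Such an $x$ would fix a vertex of $\ell$, and $x^2$ would fix all of $\ell$.

If the vertex is white, take it to be $o$, and let $w\in\ell$ be a neighbour. Then $x^2$ centralizes $B_w$, and so does $x$ by Lemma \ref{basic}c). So $x$ fixes $w$, a contradiction.

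If the vertex is a black vertex $w$, we may assume that $o$ is one of its neighbours on $\ell$. Let $w'$ be the other neighbour of $o$ on $\ell$. Write $x=cb$, where $b\in\hB_w\setminus B_w$ and $c\in C_w$ has no component in $B_w$. Since $x^2\in C_w$, we have $1\ne b^2\in B_w$, and $b^2$ is a component of $x^2\in G$. The block $B_{w'}$ centralizes $x^2$, and hence $b^2$. So $b^2$ fixes $w'$, contrary to Lemma \ref{star}a).

Consequently the stabilizer of $\ell$ is generated by $P_\ell$ and a translation $g$. Assume that $o\in\ell$, and let $o=o_0,w_1,o_1,\dots,w_k,o_k=og$ be the segment from $o$ to $og$. Choose $u_i\in\hB_{w_i}$ with $o_{i-1}u_i=o_i$. Put
$$
t_0=1,\quad t_i=u_1\cdots u_i,\quad a=gt_k^{-1},\quad E_i=t_{i-1}B_{w_i}t_{i-1}^{-1}.
$$
Since $ot_i=o_i$, we have $a\in G$, and each $E_i$ is a conjugate of $B$ in $G$.

We claim that $x\in G$ fixes $o_i$ if and only if it centralizes $E_1,\dots,E_i$, and that in this case it commutes with $t_i$. Indeed, suppose that $x$ fixes $o_{i-1}$ and commutes with $t_{i-1}$. Then $x$ fixes $o_i$ if and only if it centralizes $B_{w_i}$, that is, if and only if it centralizes $E_i$. In that case it also commutes with $u_i$. The claim follows by induction.

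In particular, $gxg^{-1}=axa^{-1}$ for every $x\in G$ fixing $og$. Repeating this along the ray from $o$ through $og$, we find that the pointwise stabilizer of this ray is
$$
R=C_G\bigl(E_i^{a^n}\mid 1\le i\le k,\ n\ge0\bigr).
$$

Let $p$ be the product of those components of $a$ which centralize all the $E_i$, and let $q$ be the product of the remaining ones. Then $p\in R$, because $p$ commutes with $a$. By Lemma \ref{basic}d), $q$ centralizes $R$. So does $t_k$, by the claim. Hence $g=ph$, where $p\in R$ and $h=qt_k$ centralizes $R$.

It follows that $g$ normalizes $R$, so $R$ fixes all of $\ell$. Thus $R=P_\ell$, which gives b), and c) with $h_\ell=h$. The same argument applies to any white vertex of $\ell$ and to $g^{-1}$, which gives a). \hfill$\Box$

\medskip
{\it Proof of the theorem.} Since $h_\ell$ is central in the stabilizer of $\ell$, we can choose these elements so that $h_{\ell x}=h_\ell^x$ for all $x\in G'$. The groups $\langle h_\ell\rangle$ are the blocks of type III.

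Blocks of type I are white. A block of type II fixes a single vertex, which is black, and a block of type III fixes no vertex. So blocks of different types are not conjugate. By Lemmas \ref{fix} and \ref{star}, the nontrivial intersections of the new blocks with $G$ are the blocks of $G$.

\medskip
(B2). Let nontrivial $e\in E$ and $f\in F$ commute, where $E\ne F$.

If $E=\hB_w$, then $f$ fixes $w$. By Lemma \ref{star}, $F$ is of type I and lies in $\hC_w$, so it commutes with $E$.

If $E=\langle h_\ell\rangle$, then $F$ is not of type II by the previous case. It is not of type III, since commuting hyperbolic elements have the same axis. So $F$ is of type I and $f$ fixes $\ell$. By Lemma \ref{star}b), $F\le P_\ell$, so $F$ commutes with $E$.

If both blocks are of type I, then $e,f$, and hence $E,F$, fix a common white vertex. We may take it to be $o$, and apply (B2) in $G$ together with Lemma \ref{fix}.

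We have also shown that a set of pairwise commuting blocks contains at most one block not of type I. If this block is $\hB_w$, replace it by $B_w$. If it is $\langle h_\ell\rangle$, replace it by $B_w$ for some black $w\in\ell$. We obtain pairwise commuting white subgroups, which are simultaneously conjugate to distinct blocks of $G$. So the width does not change.

\medskip
(B3). The normalizer of $\hB_w$ fixes $w$, and the normalizer of $\langle h_\ell\rangle$ preserves $\ell$. So both centralize the block. For type I use Lemma \ref{fix} and (B3) in $G$.

\medskip
(B1), existence. For $x\in G$ take its decomposition in $G$. If some block $B_w$ occurs in it, replace this block by $\hB_w$. By conjugation, this covers all white elements.

An element of $\hC\setminus C$ has the form $cb$, where $b\in\hB\setminus B$ and $c\in C$ has no component in $B$. The blocks of $c$ commute with $B$, so they are of type I and commute with $\hB$.

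A hyperbolic element with axis $\ell\ni o$ has the form $ph_\ell^n$ with $p\in P_\ell$. By Lemmas \ref{axis}b) and \ref{basic}b), the blocks of $p$ in $G$ lie in $P_\ell$. So they commute with $h_\ell$, and by Lemma \ref{star}a) they are of type I.

\medskip
(B1), uniqueness. Any decomposition of $x$ has the form $x=yz$. Here $y$ is the product of the factors of type I, so it is white, and $z$ is either trivial or a single factor of type II or III. If $1\ne z\in\langle h_\ell\rangle$, then $y\in P_\ell$ and $x$ is hyperbolic with axis $\ell$. If $1\ne z\in\hB_w$, then $y\in C_w$, the element $x$ fixes $w$, and $x$ is white exactly when $z\in B_w$.

Let $x$ be white, say $x\in G$. Then all the factors are white, so they fix a common white vertex. This vertex lies in $\Fix(x)$, so some $k\in K_{\{x\}}$ takes it to $o$. By Lemma \ref{star}, conjugation by $k$ turns our decomposition into the decomposition of $x$ in $G$, with a possible block $B_w$ enlarged to $\hB_w$. By Lemma \ref{basic}b), $K_{\{x\}}$ centralizes the blocks of $x$ in $G$, and by Lemma \ref{star}a) it centralizes the enlarged block too. So conjugation by $k$ has changed nothing.

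If $x$ is hyperbolic, it determines $\ell$, $z$ and $y$, and the white case applies to $y$.

Finally, let $x$ be elliptic but not white. It fixes a single vertex $w$, so $z\in\hB_w$. If $yz=y'z'$ are two decompositions, then $y'=y(zz'^{-1})$ with $zz'^{-1}\in B_w$. Uniqueness for the white element $y'$ gives $z=z'$, and the white case applies to $y=y'$.

\medskip
(B4). We may now use Lemma \ref{basic}a)--c) in $G'$. Suppose first that neither $E$ nor $F$ is of type III. The tree $\Fix(F)$ meets $\Fix(E)a^n$ for every $n\ge0$. There are three cases.

1) \emph{$a$ is hyperbolic, with axis $\ell$.} If the projections of $\Fix(E)$ and $\Fix(F)$ to $\ell$ were both bounded, then $\Fix(E)a^n$ would miss $\Fix(F)$ for large $n$. So $E$ or $F$ fixes a ray of $\ell$. By Lemma \ref{axis}, it commutes with the component of $a$ in $\langle h_\ell\rangle$.

2) \emph{$a$ is elliptic but not white.} It fixes a black vertex $w$ and moves every edge at $w$. If neither $E$ nor $F$ fixed $w$, then $\Fix(E)$, $\Fix(F)$ and $\Fix(E)a$ would lie in one branch at $w$, which is impossible. So $E$ or $F$ commutes with the component of $a$ in $\hB_w$.

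3) \emph{$a$ is white.} Suppose that both trees meet $\Fix(a)$. Then $E$, $F$ and $a$ fix a common vertex. If one of the blocks is $\hB_w$, this vertex is $w$, and $a$ centralizes that block. Otherwise the vertex can be chosen white, and we apply (B4) in $G$.

By symmetry, it remains to treat the case where $\Fix(E)$ misses $\Fix(a)$. The vertex of $\Fix(a)$ nearest to $\Fix(E)$ is white, because $a$ does not fix all its neighbours. Take it to be $o$, and let $w$ be the next vertex towards $\Fix(E)$. Then $wa\ne w$, and $\Fix(F)$ meets the branch at $o$ through $wa^n$ for every $n\ge0$. So $F$ fixes $o$ and all these vertices $wa^n$. Thus $F$ is a block of $G$ which commutes with $B_w^{a^n}$ for all $n\ge0$. By Lemma \ref{basic}d) in $G$, each component of $a$ centralizes $B_w$ or $F$. They do not all centralize $B_w$, since $wa\ne w$. So one of them centralizes $F$.

Now suppose that one of the blocks is of type III. By symmetry, let $E=\langle h_\ell\rangle$. If $F=E$, then $E^a=E$ by (B2), and $a$ centralizes $E$. Otherwise $F$ is of type I and fixes $\ell a^n$ for all $n\ge0$. So $F$ commutes with $\hB_w^{a^n}$ for every black $w\in\ell$ and all $n\ge0$. We have already proved (B4) for the pair $\hB_w,F$. By Lemma \ref{basic}d), each component of $a$ centralizes $\hB_w$ or $F$. If none of them centralizes $F$, then $a$ centralizes all these $\hB_w$. Then $a\in P_\ell$, so $a$ centralizes $E$, and so do its components. \hfill$\Box$

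\begin{theorem}\label{lim}
Let $(G_\gamma)$ be a chain of groups with block systems, each extending the earlier ones. Then the union has a block system extending all of them. Its width is the supremum of their widths.
\end{theorem}

$\Box$ A block of $G_\gamma$ lies in a unique block of each later group. Take the unions of these chains as blocks. Any finitely many elements lie in some $G_\gamma$, and a decomposition in $G_\gamma$ remains a decomposition in all later groups. This gives (B1)--(B3) and the claim about the width.

In (B4), for every large $\gamma$ some component of $a$ centralizes $E\cap G_\gamma$ or $F\cap G_\gamma$. There are only finitely many choices, so one of them works for a cofinal set of $\gamma$. \hfill$\Box$

\section{Tensor completion of groups with block systems}

\begin{opr}
A block system of a partial $A$--group $G$ is admissible if:
\begin{enumerate}
\item the partial action of $A$ on $G$ is given by partial actions on the blocks, which are preserved by conjugation;
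\item every rigid block is an $A$--group;
\item every soft block $B$ embeds in $B^A$, and $B^A$ has no involutions.
\end{enumerate}
\end{opr}

For an ordinary group with only soft blocks, this just says that the maps $B\to B\otimes A$ are injective. This holds, for example, if the blocks are infinite cyclic, or if the blocks and the additive group of $A$ are torsion-free.

The plan is to make every soft block an $A$--module, and then to raise an element to a power componentwise. Let $B$ be a soft block which is not yet an $A$--module. To \emph{complete $B$}, we form the group $G'$ of Theorem \ref{ext} with $\hB=B^A$. If $B^A=B$ as groups, we keep the group $G$ and only extend the action of $A$ on $B$ and its conjugates.

We carry the actions of $A$ to the blocks of types I and II by conjugation. This is unambiguous by Lemma \ref{fix} and (B3). Blocks of type III receive integer powers only, so their completions are free $A$--modules of rank 1. Hence the new system is admissible.

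In a chain of such steps each block is altered at most once. So the system of Theorem \ref{lim} is admissible at limit steps as well.

Put $G^{(0)}=G$. To obtain $G^{(n+1)}$, well-order the soft blocks of $G^{(n)}$ and complete them in turn, skipping those which have already become $A$--modules. We call $G^*=\bigcup_nG^{(n)}$ the \emph{complete extension of blocks} of $G$. It is an iterated extension of centralizers of $G$.

\begin{theorem}\label{main}
Let $A\ge\Z$ be a ring without additive elements of order 2, and let $G$ be a partial $A$--group with an admissible block system. Then $G^A$ is the complete extension of blocks of $G$. In particular, $G$ is faithful. Moreover:
\begin{enumerate}
\item $G^A$ has a block system which extends that of $G$ and has the same width;
\item its rigid blocks are the conjugates of the rigid blocks of $G$, and each soft block is conjugate to $B^A$ for a soft block $B$ of $G$ or is a free $A$--module of rank 1;
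\item if $g\in G^A$ has components $b_1,\dots,b_k$, then
$$
g^\alpha=b_1^\alpha\cdots b_k^\alpha,\qquad C_{G^A}(g)=\bigcap_iC_{G^A}(b_i);
$$
\item elements of $G$ which are conjugate in $G^A$ are conjugate in $G$.
\end{enumerate}
\end{theorem}

$\Box$ By Theorems \ref{ext} and \ref{lim}, $G^*$ has properties 1 and 2. Property 4 follows from Lemma \ref{fix} by transfinite induction, and the formula for centralizers follows from Lemma \ref{basic}a).

Every block of $G^*$ is an $A$--group, so we can define $g^\alpha$ by the formula in 3. Axioms 1--3 of an $A$--group hold because they hold in the blocks and because conjugation preserves decompositions and the actions on the blocks.

To check axiom 4, let $g$ and $h$ commute. By Lemma \ref{basic}, there are distinct pairwise commuting blocks $B_i$ and commuting elements $b_i,c_i\in B_i$, possibly trivial, such that $g=\prod b_i$ and $h=\prod c_i$. Then
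$$
(gh)^\alpha=\prod(b_ic_i)^\alpha=\prod b_i^\alpha c_i^\alpha=g^\alpha h^\alpha .
$$
So $G^*$ is an $A$--group. It is $A$--generated by $G$, since each step adjoins only a module $B^A$, which is $A$--generated by $B$.

It remains to check the universal property. Let $\varphi$ be an $A$--homomorphism from a term of the chain to an $A$--group $H$, and let $B$ be the next block to be completed. The restriction of $\varphi$ to $B$ extends to an $A$--homomorphism $B^A\to H$. Its image is $A$--generated by $\varphi(B)$, so it commutes with $\varphi(C)$. Hence $\varphi$ extends to $\hC$, and then to the amalgam. By axiom 3 in $H$, the extension preserves the powers defined in all the new blocks.

Taking unions at limit steps, we extend any $A$--homomorphism $G\to H$ to a homomorphism $G^*\to H$ which preserves powers in every block. By axiom 4 in $H$, it preserves all powers. It is unique because $G$ $A$--generates $G^*$. \hfill$\Box$

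\medskip
By Example \ref{csa}, the case of width 1 with all blocks soft is Theorem 8 of \cite{mr2}, together with its corollary that $G^A$ is again CSA. The proof there also relies on the absence of involutions in the groups $B^A$, for which it invokes Proposition 13 of that paper. We have listed this property among the hypotheses.

\section{Completions of graph products}

\begin{theorem}\label{gpc}
Let $G$ be a graph product of groups, or partial $A$--groups, $G_v$ over a finite graph. Suppose that the groups $G_v^A$ have no involutions, and let $\hG$ be their graph product over the same graph. Then $G^A$ is an iterated extension of centralizers of $\hG$. In particular, $G$ is faithful if and only if every $G_v$ is faithful.
\end{theorem}

$\Box$ An $A$--homomorphism from $G$ to an $A$--group is a family of $A$--homomorphisms of the $G_v$ whose images commute for adjacent vertices. These maps extend uniquely to the groups $G_v^A$, and the images still commute. Hence $G^A=\hG^A$.

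Discard the trivial vertex groups of $\hG$ and regard each of the others as one rigid block (Example \ref{one}). Theorem \ref{gp} gives a block system of $\hG$. It is admissible, since its soft blocks are infinite cyclic. Now apply Theorem \ref{main}. The map $G\to\hG$ is injective exactly when all the maps $G_v\to G_v^A$ are injective. \hfill$\Box$

\begin{co}
If 2 is invertible in $A$, then the class of groups faithful over $A$ is closed under graph products. In particular, this holds for $A={\bf Q}$.
\end{co}

$\Box$ In an $A$--group, $g^2=1$ implies $g=(g^2)^{1/2}=1$. \hfill$\Box$

\begin{co}
Let $G$ be a graph product of torsion-free CSA--groups, and let the additive group of $A$ be torsion-free. Then $G^A$ is a torsion-free iterated extension of centralizers of $G$.
\end{co}

$\Box$ Combine Example \ref{csa} with Theorems \ref{gp} and \ref{main}. All blocks of $G^A$ are torsion-free, so $G^A$ is torsion-free by (B1). \hfill$\Box$

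\medskip
The second part of the next theorem uses the big powers method of \cite{bmr}. Discriminating families for towers over right-angled Artin groups appear in \cite{ck}. The usual big powers property fails for non-coherent right-angled Artin groups (see \cite{cdk}). We need it only for the conjugates of a single block.

\begin{theorem}\label{raag}
Let $G$ be any right-angled Artin group, and let $d$ be the largest size of a clique in its graph.
\begin{enumerate}
\item $G^A$ is an iterated extension of centralizers of $G$. Its maximal abelian subgroups are free $A$--modules of rank at most $d$.
\item For any finite set of nontrivial elements of $G^{\Z[t]}$, there is a retraction onto $G$ which sends none of them to 1.
\end{enumerate}
\end{theorem}

$\Box$ Theorem \ref{gp} gives $G$ a system of infinite cyclic soft blocks. It has width $d$, because distinct commuting blocks have orthogonal parabolic closures. By Lemma \ref{basic}b), an abelian subgroup of $G^A$ lies in a direct product of pairwise commuting blocks. So 1 follows from Theorem \ref{main}.

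For 2, consider the following property of a group with soft blocks only.
\begin{enumerate}
\item[(BP)] Let $E_1,\dots,E_k$, $k\ge1$, be conjugate blocks with $E_i\ne E_{i+1}$. Let $1\ne e_i\in E_i$, and let $g$ be any element. Then $e_1^{n_1}\cdots e_k^{n_k}\ne g$ whenever all $|n_i|$ are large enough.
\end{enumerate}

The conclusion of (BP) holds in the following situation $(*)$. The group acts on a tree, and the $E_i$ are generated by conjugates $h_i$ of a hyperbolic element which commutes with every element fixing a ray of its axis.

Indeed, suppose that the axes of $h_i$ and $h_{i+1}$ share a ray. Then one of the elements $h_ih_{i+1}^{\pm1}$ fixes a subray, so $h_i$ and $h_{i+1}$ commute, contrary to (B2). Thus consecutive axes have bounded intersection. The path traced by $e_1^{n_1}\cdots e_k^{n_k}$ from a base point runs along translates of these axes, in segments whose lengths tend to infinity with the $|n_i|$, and the cancellation between consecutive segments is bounded. So the displacement of the base point tends to infinity.

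\emph{The group $G$ satisfies (BP).} Let $e$ generate a block, and let $v$ be a vertex in the type of $\Pc(e)$. View $G$ as an HNN-extension of $G_{\Gamma\setminus v}$ over $G_{\lk\,v}$. Then $e$ is hyperbolic in the corresponding tree. The pointwise stabilizer $R$ of a ray of its axis is an intersection of edge stabilizers, so it is parabolic. One of $R^e,R^{e^{-1}}$ contains $R$, so $e$ normalizes $R$. As $\Pc(e)$ is irreducible and $e\notin R$, we get $e\in R^\perp$. So $(*)$ applies.

\emph{Successor steps.} Let $H$ be a term of the chain for $A=\Z[t]$ which satisfies (BP), and let $H'$ be the next term. The completed block is an infinite cyclic group $B=\langle e\rangle$, and $\hC=C\times L$ with $L$ free abelian. For a homomorphism $\psi:L\to\Z$ and an integer $m$, the rule $z\mapsto e^{m\psi(z)}$, $z\in L$, defines a retraction $H'\to H$.

Every element of $H'\setminus H$ has the form $g_0z_1g_1\cdots z_kg_k$, where $k\ge1$, $1\ne z_i\in L$, $g_i\in H$ and $g_1,\dots,g_{k-1}\notin C$. Given finitely many such elements, choose $\psi$ nonzero on all the $z_i$ which occur. Since $C=N_H(B)$, property (BP) shows that their images are nontrivial for large $m$. So every finite subset of $H'\setminus\{1\}$ survives under some retraction onto $H$.

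The group $H'$ again satisfies (BP). For blocks of type III, this follows from $(*)$ and Lemma \ref{axis}. For types I and II, choose a retraction $\rho$ under which the elements $e_i$ and the commutators $[e_i,e_{i+1}]$ survive. The commutators are nontrivial by (B2). Then the elements $\rho(e_i)$ lie in conjugate blocks of $H$, with consecutive blocks distinct, and (BP) in $H$ applies.

\emph{Limit steps.} Property (BP) involves only finitely many elements, so it passes to unions. A retraction of any term onto $G$ extends to all later terms: compose it with retractions $H'\to H$, and take unions at limit steps. A finite subset of a union lies in an earlier term. So 2 follows by transfinite induction. \hfill$\Box$

\section{Completions of free solvable groups}

Let $F$ be free on a set $X$, and let $N$ be a normal subgroup such that $Q=F/N$ is torsion-free. Put $G=F/[N,N]$ and $M=N/[N,N]$. Free solvable groups are of this form. In general $G$ is not CSA, since $M$ is normal, and we will treat the completion of $M$ as a rigid block.

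Let $W$ be the module of finite 1-chains with coefficients in $A$ on the Cayley graph of $Q$ with respect to $X$. The group $Q$ acts on the left, freely on the edges. Let $\partial:W\to A[Q]$ be the boundary map, and define
$$
\hG=\{(c,q)\in W\times Q\mid\partial c=q-1\},\qquad(c,q)(c',q')=(c+qc',qq').
$$
The Magnus embedding identifies $G$ with the subgroup of pairs in which $c$ has integer coefficients, and $M$ with the group of integer cycles (see \cite{mruv}). The group $\widehat M=\ker\partial$ is $M\otimes A$, and $\hG=\widehat MG$. The computation of centralizers below extends A.~Mal'cev's result for free solvable groups \cite{mal}.

\begin{theorem}\label{solv}
The completion $G^A$ is an iterated extension of centralizers of $\hG$. In particular, $G$ is faithful. The centralizer of a nontrivial element of $G^A$ is either conjugate to $M\otimes A$ or a free $A$--module of rank 1.
\end{theorem}

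$\Box$ Regard $\hG$ as a partial $A$--group in which $A$ acts on $\widehat M$. It is the quotient of $\widehat M\rtimes G$ which identifies the two copies of $M$. A homomorphism from $G$ to an $A$--group extends uniquely from $M$ to an $A$--homomorphism of $M\otimes A$, and this extension is $G$--equivariant by axiom 3. Hence $G^A=\hG^A$.

An element of infinite order in $Q$ fixes no nonzero finite chain. So the centralizer in $\hG$ of a nontrivial element of $\widehat M$ is $\widehat M$, and the centralizer $D$ of an element $g=(c,q)$ with $q\ne1$ embeds in $Q$. We show that $D$ is cyclic.

Let $\bar c$ be the image of $c$ in the chains of the quotient of the Cayley graph by $\langle q\rangle$. If $\bar c=0$, then $c=(q-1)z$ for some $z\in W$. This gives $(q-1)(\partial z-1)=0$, so $\partial z=1$. That is impossible, since the coefficients of a boundary have sum zero. Thus $\bar c\ne0$.

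If $(c',q')\in D$, then $q'$ commutes with $q$ and $q'c-c=(q-1)c'$. So $q'$ fixes $\bar c$. Therefore $D/\langle g\rangle$ acts freely on the finite nonempty support of $\bar c$, and is finite. A torsion-free group with a central cyclic subgroup of finite index is cyclic. So $D$ is infinite cyclic.

Thus all centralizers of nontrivial elements of $\hG$ are abelian. Take them as blocks, with $\widehat M$ rigid and the cyclic ones soft. They have no involutions, and nontrivial elements of distinct blocks do not commute. This gives (B1) and (B2).

Suppose that $x$ inverts a soft block $D$. Then $x\notin\widehat M$, so $x^2\ne1$. The abelian group $C_{\hG}(x^2)$ contains both $x$ and $D$, a contradiction. This gives (B3). The hypothesis of (B4) forces the two blocks to coincide and to be normalized by $a$, so (B4) follows from (B3).

We have obtained an admissible system of width at most 1. Theorem \ref{main} and Lemma \ref{basic}b) now give the result. \hfill$\Box$

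\section{Open problems}

The absence of involutions is used in Lemma \ref{axis} to exclude reflections of axes.

\begin{question}
Describe $G^A$ when the ring or the blocks have elements of order 2. In particular, describe the completions of right-angled Coxeter groups.
\end{question}

\begin{question}
Does Theorem \ref{main} hold for $A={\bf Q}$ and groups with unique roots, if only some power of each element is required to have a block decomposition? Can such a version be applied to a subgroup of finite index in a mapping class group?
\end{question}

For coherent right-angled Artin groups, the following question has an affirmative answer \cite{cdk}.

\begin{question}
Let $G$ be a right-angled Artin group. Does every finitely generated fully residually $G$ group embed in $G^{\Z[t]}$?
\end{question}

\end{document}
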